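\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\e{\epsilon}\def\k{\kappa}\def\l{\lambda}
\def\m{\mu}\def\n{\nu}\def\r{\rho}\def\t{\tau}\def\y{\eta}\def\mn{{\mu\nu}}
\def\hx{\hat x}\def\hp{\hat p}\def\ha{\tfrac12}\def\de{\partial}
\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cF{{\cal F}}\def\cV{{\cal V}}

\begin{document}
\title{Exact realization of the quantum Yang model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yang model describes a noncommutative spacetime of constant curvature by means of two parameters, $\a$ and $\b$. Its realizations on canonical phase space that are regular in both parameters were known exactly in the classical limit, but only to third order in the quantum theory.

We obtain such a quantum realization in closed form. It is Hermitian and Born self-dual, and holds to all orders in any dimension and signature. We prove that every other power series realization follows from it by a similarity transformation and a change of the quadratic Casimir. For Euclidean signature and $\a,\b<0$, the same formulas define self-adjoint operators. These give the optimal lower bound on $\Delta\hx\,\Delta\hp$, and show that the minimal length found in approximate treatments is absent.
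\end{abstract}

\section{Noncommutative geometry on curved spacetime}

Several approaches to quantum gravity suggest that position operators cease to commute at the Planck scale. Snyder showed that this is compatible with Lorentz invariance \cite{sny}. Yang extended the construction to a background of constant curvature, where the momenta also fail to commute \cite{yan}. His algebra contains a curvature parameter $\a$ and a noncommutativity parameter $\b$, which are exchanged by Born duality \cite{bor}. The subject is reviewed by Mignemi in \cite{rev}.

In order to do quantum mechanics with this algebra, one would like to express its generators through canonical variables. Since $\a$ and $\b$ are small and unrelated, the expressions should remain regular when either of them vanishes. For Poisson brackets the problem was solved exactly in \cite{poi}. For commutators, solutions have been found to second order in $\a$ and $\b$ \cite{mel} and to third order \cite{MMM} (fourth and sixth order in the conventions of those papers). The lack of a closed form is pointed out in \cite{rev}.

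More recently, an exact realization has been derived from the conformal algebra \cite{o24}. However, it requires $\a\b<0$ and contains $\sqrt{|\b/\a|}$ and its inverse, so that it has neither a flat nor a commutative limit. For the related Snyder--de Sitter algebra, regularity in both parameters is addressed in \cite{KL}.

Here we solve the problem for the quantum Yang model. The solution is given by eqs.~(\ref{main}) and (\ref{Ksq}). We then show that it is essentially unique and, in the nonrelativistic model with negative parameters, that it makes sense beyond perturbation theory.

We take from \cite{MMM} the idea of fixing the de Sitter momenta and conjugating the Snyder positions. Two other ingredients are old. One is the enlargement of a Lie algebra by means of the Casimir operator of a subalgebra, see e.g.\ \cite{HS}. The other is the passage from a non-Hermitian realization to a Hermitian one, familiar from spin waves \cite{dys}. The new points are that the conjugation can be done by an explicit function of the dilatation operator, and that Hermiticity is then restored by one of the Yang generators.

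\section{The Yang algebra}

We work in $d\ge2$ dimensions, with a flat metric $\y_\mn$ of any signature, and set $\hbar=1$ and $\e=\a\b$. The algebra is defined by
\be\label{yang}
\begin{gathered}
{[\hx_\m,\hx_\n]}=i\b J_\mn,\qquad[\hp_\m,\hp_\n]=i\a J_\mn,\qquad[\hx_\m,\hp_\n]=i\y_\mn K,\\
[K,\hx_\m]=i\b\hp_\m,\qquad[K,\hp_\m]=-i\a\hx_\m,
\end{gathered}
\ee
where the $J_\mn$ generate the Lorentz algebra, $\hx_\m$ and $\hp_\m$ are vectors and $K$ is a scalar. Its quadratic Casimir operator is
\be\label{cas}
C=K^2+\a\hx^2+\b\hp^2+\e L^2,\qquad L^2=\ha J_\mn J^\mn.
\ee

Let $x_\m$ and $p_\m$ be Hermitian canonical operators, $[x_\m,p_\n]=i\y_\mn$. By a \emph{realization} we mean a solution of (\ref{yang}) with $J_\mn=x_\m p_\n-x_\n p_\m$, in which $\hx_\m$, $\hp_\m$ and $K$ are formal power series in $\a$ and $\b$, with coefficients polynomial in $x$ and $p$ and leading terms $x_\m$, $p_\m$ and $1$. This is the setting of \cite{mel,MMM}, and we keep to it until Sect.~\ref{hil}.

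Real powers of a series with leading term $1$ are defined by the binomial expansion. Notice also that a series commuting with all the $\hx_\m$ and $\hp_\m$ of a realization is a c-number. Otherwise its lowest term that is not a c-number would commute with all $x_\m$ and $p_\m$, which is impossible.

Born duality acts on these series as the automorphism
\be
\cB:\qquad x_\m\to-p_\m,\qquad p_\m\to x_\m,\qquad\a\leftrightarrow\b,
\ee
which fixes $J_\mn$. A realization is self-dual if $\cB\hx_\m=-\hp_\m$, $\cB\hp_\m=\hx_\m$ and $\cB K=K$.

We shall often use the dilatation operator $D=\ha(x\cdot p+p\cdot x)$ and its multiple $E=iD=x\cdot\de+d/2$. One has $E^\dagger=\cB E=-E$, and
\be\label{shift}
x_\m f(E)=f(E-1)\,x_\m,\qquad p_\m f(E)=f(E+1)\,p_\m,
\ee
\be\label{L2}
L^2=x^2p^2+\big(E-\tfrac d2\big)\big(E+\tfrac d2-2\big)=\ha\{x^2,p^2\}+E^2+d-\tfrac{d^2}4.
\ee

\section{The de Sitter and Snyder subalgebras}

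Define
\be
s=\sqrt{1-\a x^2},\qquad t=\sqrt{1-\b p^2},\qquad P_\m=s\,p_\m.
\ee
From $s\,\de_\m s=-\a x_\m$ it follows that
\be\label{dS}
[P_\m,P_\n]=i\a J_\mn,\qquad[x_\m,P_\n]=i\y_\mn s,\qquad[s,P_\m]=-i\a x_\m.
\ee
Hence $P_\m$ and $J_\mn$ span the de Sitter algebra. By duality, $\cB P_\m=t\,x_\m$ and $J_\mn$ span the Snyder algebra.

Since $P^2=s^2p^2+\a(E-d/2)$, eq.~(\ref{L2}) gives for the de Sitter Casimir operator, shifted by a constant,
\be\label{H}
H\equiv P^2+\a L^2+\tfrac\a4(d-1)^2=p^2+\a(E-\ha)^2.
\ee
It commutes with $P_\m$ and $J_\mn$. Its dual is $\tilde H=\cB H=x^2+\b(E+\ha)^2$.

We have deliberately chosen a non-Hermitian ordering, because it makes $H$ a polynomial. The adjoints are
\be\label{adj}
P_\m^\dagger=s^{-1}P_\m s,\qquad H^\dagger=s^{-1}Hs.
\ee

\section{Exact realization of the Yang algebra}\label{exact}

We keep the momenta $P_\m$ and look for positions of the form
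\be\label{X}
X_\m=V(E)\,t\,x_\m\,V(E)^{-1}.
\ee
We shall show that the appropriate function $V$ is the one that satisfies
\be\label{fun}
V(\t+1)=(1-\e\t^2)\,V(\t-1),\qquad V(-\t)=V(\t)^{-1}.
\ee
With $\k=\e^{-1/2}$, these equations are solved by
\be\label{Gam}
V(\t)=\Big(\frac2\k\Big)^\t\,\frac{\Gamma\big(\frac{\k+1+\t}2\big)}{\Gamma\big(\frac{\k+1-\t}2\big)}.
\ee
In the power series setting, $V$ stands for the Stirling series of this expression,
\be\label{ber}
\ln V(\t)=-\sum_{n\ge1}\frac{(4\e)^n}{n(2n+1)}\,B_{2n+1}\Big(\frac{1+\t}2\Big)=\frac\e6(\t-\t^3)+\dots,
\ee
which contains only integer powers of $\a\b$. It obeys (\ref{fun}) because the Bernoulli polynomials satisfy $B_n(z+1)-B_n(z)=nz^{n-1}$ and $B_n(1-z)=(-1)^nB_n(z)$. The operators $V=V(E)$ and $W=V^{1/2}$ are unitary, and $\cB W=W^{-1}$.

We also need the ratio
\be\label{gam}
\g(\t)=\frac{V(\t+\ha)}{V(\t-\ha)},\qquad\g(\t+\ha)\,\g(\t-\ha)=1-\e\t^2.
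\ee
The coefficient of $\e^n$ in $\ln\g$ is an even polynomial with leading term $-\t^{2n}/2n$. Therefore $\g(\t)=g(\e\t^2)$, where $g(\zeta)$ is a real power series in $\zeta$ and $\e$, which reduces to $\sqrt{1-\zeta}$ for $\e=0$.

By (\ref{shift}), eq.~(\ref{X}) can be written as $X_\m=Tx_\m$, with $T=V(E)\,t\,V(E-1)^{-1}$. The whole construction rests on the identity
\be\label{key}
T=g(\b H).
\ee

To prove it, we first show that $T$ commutes with $\b H$. Put $y=-\b p^2$, so that $t^2=1+y$ and $yf(E)=f(E+2)\,y$. From (\ref{fun}),
\be
\begin{aligned}
V(E-1)^{-1}\,\b H\,V(E-1)&=-y+\e\big[(E-\ha)^2+E^2y\big],\\
V(E)^{-1}\,\b H\,V(E)&=-y+\e\big[(E-\ha)^2+(E+1)^2y\big].
\end{aligned}
\ee
We must check that conjugation by $t$ turns the first square bracket into the second. Since $[E,y]=-2y$,
\be
tEt^{-1}=E+\frac y{1+y},\qquad tE^2t^{-1}=E^2+2E\frac y{1+y}+\frac{2y+y^2}{(1+y)^2}.
\ee
The first bracket equals $E^2(1+y)-E+\frac14$, and is thus mapped into
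\be
E^2(1+y)+2Ey+y-E+\tfrac14=(E-\ha)^2+(E+1)^2y,
\ee
as required.

Now expand $T-g(\b H)=\sum_{n\ge0}z_n(E)\,y^n$. The coefficient $z_0$ vanishes, since the $y$-independent part of both operators is $\g(E-\ha)$. Suppose that $z_n$ is the first nonzero coefficient. Then the commutator of the sum with $\b H=\e(E-\ha)^2-y$ begins with
\be
\e\,z_n(E)\big[(E+2n-\ha)^2-(E-\ha)^2\big]\,y^n\ne0.
\ee
This is a contradiction, and (\ref{key}) is proved.

\medskip

The commutation relations now follow easily. By (\ref{key}), $T$ commutes with $P_\m$. Setting $K_0=Ts$ and multiplying the last two relations of (\ref{dS}) by $T$ on the left, we get
\be\label{two}
[X_\m,P_\n]=i\y_\mn K_0,\qquad[K_0,P_\m]=-i\a X_\m.
\ee
Moreover, $[X_\m,X_\n]=i\b J_\mn$ by (\ref{X}). To obtain the remaining relation, conjugate with $W^{-1}$:
\be
X'_\m=W\,t\,x_\m W^{-1},\qquad P'_\m=W^{-1}s\,p_\m W,\qquad K=W^{-1}K_0W.
\ee
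Clearly $\cB X'_\m=-P'_\m$ and $\cB P'_\m=X'_\m$. Applying $\cB$ to $[X'_\m,P'_\n]=i\y_\mn K$ gives $\cB K=K$. Applying it to $[K,P'_\m]=-i\a X'_\m$ then gives $[K,X'_\m]=i\b P'_\m$. Thus $X'_\m$, $P'_\m$, $K$ form a self-dual realization, though not a Hermitian one.

From (\ref{adj}) and (\ref{key}) we have $T^\dagger=s^{-1}Ts$. Using again $[T,P_\m]=0$, we find
\be\label{her}
K_0^\dagger=K_0,\qquad P_\m^\dagger=K_0^{-1}P_\m K_0,\qquad X_\m^\dagger=s^{-1}x_\m Ts=K_0^{-1}X_\m K_0.
\ee
As $W$ is unitary, the same relations hold for $K$, $P'_\m$, $X'_\m$. Conjugation with $K^{-1/2}$ therefore makes all generators Hermitian. It preserves self-duality, since $\cB K=K$.

It remains to put $K$ in a convenient form. The Casimir operator of $X_\m$, $P_\m$, $K_0$ is a c-number, and can be computed by acting on the constant function $1$. The functions $1$ and $x_\m$ are eigenfunctions of $H$, with eigenvalues $\a(d-1)^2/4$ and $\a(d+1)^2/4$. The function $s$ has the same eigenvalue as $x_\m$, because $P_\m$ maps $x_\n$ to $-i\y_\mn s$. Since $P_\m$ and $J_\mn$ annihilate $1$,
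\be\label{Cval}
C=\g\big(\tfrac{d+1}2\big)\,T(s^2+\a x^2)\,1=\g\big(\tfrac{d+1}2\big)\,\g\big(\tfrac{d-1}2\big)=1-\frac{\e d^2}4.
\ee
On the other hand, (\ref{cas}), (\ref{H}) and the dual of (\ref{H}) give
\be
K_0^2=C-\a V\tilde HV^{-1}-\b H+\tfrac\e2(d-1)^2+\e L^2.
\ee
When (\ref{L2}) and (\ref{fun}) are inserted, the dimension drops out:
\be\label{K0}
K_0^2=1-\e E^2+\tfrac\e2\{x^2,p^2\}-\a\big[1-\e(E-1)^2\big]x^2-\b p^2.
\ee

Conjugating with $W^{-1}$, we arrive at our main result. \emph{In any dimension and signature, the operators}
\be\label{main}
\begin{aligned}
\hx_\m&=K^{-1/2}\,W\sqrt{1-\b p^2}\;x_\m\,W^{-1}K^{1/2},\\
\hp_\m&=K^{-1/2}\,W^{-1}\sqrt{1-\a x^2}\;p_\m\,W\,K^{1/2},
\end{aligned}
\ee
\emph{where $W=V(iD)^{1/2}$ and, with $w(z)=\sqrt{1+\a\b z^2}$,}
\be\label{Ksq}
K=\sqrt{1+\a\b D^2-\a\,w(D+i)\,x^2-\b\,w(D-i)\,p^2+\tfrac{\a\b}2\{x^2,p^2\}},
\ee
\emph{form a Hermitian and Born self-dual realization of the Yang algebra, to all orders in $\a$ and $\b$.}

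For $\a=0$ one has $K=t$, $\hx_\m=\ha\{t,x_\m\}$ and $\hp_\m=p_\m$, the usual Snyder realization. For $\b=0$ one gets its de Sitter dual.

\section{Classical limit and perturbative expansions}

The conjugation by $W$ can be carried out explicitly. From (\ref{shift}) and (\ref{fun}),
\be\label{expl}
\hx_\m=K^{-1/2}\,\big[1-\b\,w(D-i)^{-1}p^2\big]^{1/2}\,\g(iD-\ha)^{1/2}\,x_\m\,K^{1/2},
\ee
and dually for $\hp_\m$.

Planck's constant is restored by dividing positions and momenta by $\sqrt\hbar$ and multiplying $\a$ and $\b$ by $\hbar$. Then only nonnegative powers of $\hbar$ occur in (\ref{Ksq}) and (\ref{expl}). At $\hbar=0$ all factors commute and $\g$ becomes $w(z)$, with $z=x\cdot p$. Hence
\be
\hx_\m=\sqrt{w-\b p^2}\,x_\m,\qquad\hp_\m=\sqrt{w-\a x^2}\,p_\m,\qquad K^2=(w-\a x^2)(w-\b p^2),
\ee
which is the symmetric Yang--Poisson realization of \cite{poi,rev}.

Those papers also give solutions in which $w$ is replaced by $1+\phi_1(z)$ in $\hx_\m$ and by $1+\phi_2(z)$ in $\hp_\m$, with $(1+\phi_1)(1+\phi_2)=w^2$. They are quantized by conjugating (\ref{main}) with $e^{iF(D)/\hbar}$, where $e^{2F'}=(1+\phi_1)/w$. In fact, in the classical limit this multiplies $x_\m$ by $e^{F'}$ and $p_\m$ by $e^{-F'}$.

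We can also solve to all orders the problem posed in \cite{MMM}. There one seeks a Hermitian $G$ such that
\be\label{ans}
\hp_\m=\ha\{s,p_\m\},\qquad\hx_\m=e^{iG}\,\ha\{t,x_\m\}\,e^{-iG}
\ee
generate a realization. Let $S=s^{-1/2}\,T^{-1/2}$ and $\tilde S=\cB S$. Then $SP_\m S^{-1}=\ha\{s,p_\m\}$, and by duality $\tilde S\,tx_\m\tilde S^{-1}=\ha\{t,x_\m\}$. Conjugating $X_\m$, $P_\m$, $K_0$ with $S$ therefore gives (\ref{ans}), with
\be\label{G}
e^{iG}=SV\tilde S^{-1}=s^{-1/2}\,g(\b H)^{-1/2}\,V(iD)\,g(\a\tilde H)^{1/2}\,t^{1/2}.
\ee
This operator is unitary. Indeed $S^\dagger S=K_0^{-1}$, and $\cB K=K$ implies $\cB K_0=V^{-1}K_0V$, so that $\tilde S^\dagger\tilde S=(SV)^\dagger SV$.

As a check, one can expand (\ref{G}) using (\ref{ber}) and
\[
\ln g(\zeta)=-\frac\zeta2+\frac\e8-\frac{\zeta^2}4+\frac{3\e\zeta}8-\frac{5\e^2}{64}+\dots
\]
The result is
\be
G=\frac{\a\b}6\Big(D^3-\ha D\Big)-\frac{\a\b}{16}\{D,\a x^2+\b p^2\}+\dots,
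\ee
in agreement with eq.~(15) of \cite{MMM}.

\section{The general realization}

Infinitely many realizations can be generated by similarity transformations \cite{MMM}. These do not change $C$, but a rescaling does. For any c-number series $c$ with leading term $1$, the operators
\be\label{fam}
\hx^{(c)}_\m=\sqrt c\;\hx_\m\big(\tfrac\a c,\tfrac\b c\big),\qquad\hp^{(c)}_\m=\sqrt c\;\hp_\m\big(\tfrac\a c,\tfrac\b c\big),\qquad K^{(c)}=c\,K\big(\tfrac\a c,\tfrac\b c\big)
\ee
satisfy (\ref{yang}). By (\ref{Cval}) they have
\be\label{Cc}
C=c^2-\a\b\,d^2/4.
\ee

There is no further freedom. \emph{Every realization is obtained from (\ref{fam}) by conjugation with a Lorentz-invariant series $U$ with leading term $1$. The number $c$ is unique, and $U$ is unique up to a c-number factor. The realization is Hermitian if and only if $c$ is real and $U$ can be chosen unitary.} This remains true for series in any finite set of real parameters, of which $\a$ and $\b$ are real series without constant term. In particular, it covers the ans\"atze containing $\sqrt{\a\b}$ used in \cite{mel,rev}.

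The proof is by induction on the order. Suppose that, after a conjugation, a given realization agrees with (\ref{fam}) below order $n\ge1$. Call $\xi_\m$, $\pi_\m$ and $k$ the differences of the generators at order $n$. Since $\a$ and $\b$ raise the order, the last two relations in (\ref{yang}) give $[k,x_\m]=[k,p_\m]=0$. Hence $k$ is a c-number. Replacing $c$ by $c+k$ does not affect lower orders, and reduces us to the case $k=0$.

The other relations then read
\be
[\xi_\m,x_\n]+[x_\m,\xi_\n]=[\pi_\m,p_\n]+[p_\m,\pi_\n]=[\xi_\m,p_\n]+[x_\m,\pi_\n]=0.
\ee
In Weyl ordering, commutators with $x$ and $p$ act as partial derivatives, and these equations state that a polynomial one-form is closed. Thus $\xi_\m=[F,x_\m]$ and $\pi_\m=[F,p_\m]$ for some polynomial $F$ of order $n$ in the parameters. This is the standard argument that derivations of the Weyl algebra are inner.

As $\xi_\m$ and $\pi_\m$ are vectors, $[J_\mn,F]$ commutes with $x$ and $p$, and is a c-number. It must vanish, because the commutator with $J_\mn$ preserves the degree of Weyl-ordered polynomials and annihilates constants. Conjugation with $e^F$ now extends the agreement to order $n$. Each order is modified only finitely many times, so the procedure defines $c$ and $U$.

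Uniqueness of $c$ follows from (\ref{Cc}). Two choices of $U$ differ by a factor that commutes with (\ref{fam}), hence by a c-number. For a Hermitian realization $C$ is real, so that $c$ is real and (\ref{fam}) is Hermitian. Then $U^\dagger U$ commutes with (\ref{fam}) and can be normalized to $1$. The converse is obvious.

The value of the Casimir is therefore the only invariant of a realization. For example, $C=1$, which is the normalization of the reduced Yang model \cite{red}, corresponds to $c^2=1+\a\b d^2/4$. With this choice, (\ref{fam}) expands as
\be
\hx^{(c)}_\m=x_\m-\frac\b4\{x_\m,p^2\}-\frac{\b^2}{16}\{x_\m,p^4\}+\frac{\a\b}8\Big\{x_\m,D^2+\frac{d^2}4\Big\}+\dots
\ee
Since $D^2+d^2/4=(x\cdot p)(p\cdot x)$, this is the second-order solution of \cite{mel,rev}.

\section{Realization on Hilbert space}\label{hil}

We now leave perturbation theory and consider the nonrelativistic model, $\y_{jk}=\delta_{jk}$, with $\a,\b<0$. In this case $s$ and $t$ are positive operators on $L^2(\mathbb R^d)$, and (\ref{Gam}) defines a unitary operator $V(iD)$. For $W$ we take the continuous square root that equals $1$ at $D=0$. By a dilatation we may assume $\a=\b=-1/\k$. The Fourier transform $\cF$ then implements Born duality: $\cF x_j\cF^{-1}=-p_j$ and $\cF p_j\cF^{-1}=x_j$.

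The representation we shall find is the scalar lowest-weight representation of $so(2,d)$ with weight $\l=\k+d/2$. Its description by functions on real hyperbolic space is well studied \cite{sep}. Our purpose is to show that it is given by (\ref{main}), and we do so without using the formal results above.

Put
\be
\r_j=x_j/\sqrt\k,\qquad u_j=\r_j/s,\qquad1-u^2=s^{-2},
\ee
and let $\cD$ be the space of functions $s^{-\l-1}h(u)$, with $h$ a polynomial. Up to a constant, their squared norm is $\int|h|^2(1-u^2)^\k\,d^du$ over the unit ball, so $\cD$ is dense. It is the direct sum of the spaces $\cV_n$ of orthogonal polynomials of degree $n$. We define $M=n+\l$ on $\cV_n$.

As is well known \cite{DX},
\be\label{ball}
M^2=(u\cdot\de)^2+2\l\,u\cdot\de+\l^2-\de^2,
\ee
where derivatives are now taken with respect to $u$ and act on $h$. In fact, the right side is symmetric for this weight and is triangular with respect to the degree. It follows that the element of $\cV_n$ with homogeneous leading term $h$ is
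\be\label{lead}
h-\frac{\de^2h}{4(n+\l-1)}+\text{lower terms}.
\ee

The operators $b_j=i\sqrt\k\,P_j$ preserve $\cD$, and act on $h$ as
\be
b_j=\de_j-u_j(\l+1+u\cdot\de),\qquad b_j^\dagger=-(b_j+u_j).
\ee
Both raise the degree by at most one and reverse parity. Hence $b_j=b_j^++b_j^-$, where $b_j^\pm$ maps $\cV_n$ to $\cV_{n\pm1}$. We label the elements of $\cV_n$ by their leading terms. Applying $b_j$ to (\ref{lead}) and comparing the terms of degree $n\pm1$, we obtain
\be\label{bpm}
b_j^+=-u_j(M+1),\qquad b_j^-=\ha\big(M\de_j-\ha u_j\de^2\big)M^{-1}.
\ee
Consequently,
\be\label{bb}
[b_j^-,b_k^+]=-\ha\big[M\de_j-\ha u_j\de^2,\,u_k\big]=-\ha(\delta_{jk}M-iJ_{jk}).
\ee
Also $[b_j^\pm,b_k^\pm]=0$, since these are the parts of $[b_j,b_k]=iJ_{jk}$ that change $n$ by $\pm2$. The raising part of $b_j^\dagger$ is $u_jM=-M^{-1}b_j^+M$. From this relation and its adjoint,
\be\label{badj}
(b_j^\pm)^\dagger=-M^{-1}b_j^\mp M.
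\ee

Next we compute $X_j=V\,tx_j\,V^{-1}=(V\cF)\,P_j\,(V\cF)^{-1}$. The polynomials of degree at most $n$ correspond to the span of the functions
\be
f_{lm}=Y_l(\r)\,s^{-\l-1-l-2m},\qquad l+2m\le n,
\ee
where $Y_l$ is a homogeneous harmonic polynomial of degree $l$. The radial Mellin transform $\int_0^\infty dr\,r^{d/2-1-\t}$, with $r=|x|$ and $\t$ imaginary, turns $E$ into multiplication by $\t$. Up to constants, it sends $f_{lm}$ and $\psi=Y_l(x)\,e^{-x^2/2}$ respectively to
\be
\k^{-\t/2}\,\Gamma\big(\tfrac{l+d/2-\t}2\big)\,\Gamma\big(\tfrac{\k+1+\t}2+m\big),\qquad2^{-\t/2}\,\Gamma\big(\tfrac{l+d/2-\t}2\big).
\ee
Therefore
\be
f_{lm}=(2/\k)^{E/2}\,\Gamma\big(\tfrac{\k+1+E}2\big)\,q(E)\,\psi,
\ee
with $q$ a polynomial of degree exactly $m$.

Now $\cF\psi=(-i)^l\psi$ and $\cF E\cF^{-1}=-E$. By (\ref{Gam}), the effect of $V\cF$ is just to replace $q(E)$ by $(-i)^lq(-E)$. Thus $V\cF$ does not raise the degree, and multiplies the leading term by $(-i)^{l+2m}$. Being unitary, it must equal $(-i)^n$ on $\cV_n$. We conclude that on $\cD$
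\be\label{XP}
X_j=\frac{b_j^--b_j^+}{\sqrt\k},\qquad P_j=-i\,\frac{b_j^-+b_j^+}{\sqrt\k}.
\ee
By (\ref{bb}), these operators satisfy the Yang algebra with $K_0=M/\k$. By (\ref{badj}), they obey the adjoint relations (\ref{her}).

This $K_0$ is the positive square root of the differential operator (\ref{K0}). To see it, use (\ref{L2}) to write $\k^2$ times that operator as
\be\label{Qd}
\k^2+\tfrac{d^2}4-d+L^2-2E^2+\big[\k^2-(E-1)^2\big]\r^2-\de_\r^2.
\ee
On the functions $F_a=Y_l(\r)\,s^{-a}$ one has $L^2=l(l+d-2)$, and
\be
\begin{gathered}
EF_a=(l+\tfrac d2-a)F_a+aF_{a+2},\qquad\r^2F_a=F_{a-2}-F_a,\\
\de_\r^2F_a=a(a+2-d-2l)F_{a+2}-a(a+2)F_{a+4}.
\end{gathered}
\ee
Hence (\ref{Qd}) maps $f_{lm}$ to $(\l+l+2m)^2f_{lm}-4m(m+\k)f_{l,m-1}$. The operator (\ref{ball}), applied to $h=Y_l(u)(1-u^2)^m$, gives the same result.

It follows that the operators (\ref{main}), with $K=W^{-1}K_0W$, are symmetric and satisfy (\ref{yang}) on the dense invariant domain $W^{-1}\cD$.

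We finally use Nelson's theorem \cite{nel}. Let a Lie algebra be represented by symmetric operators on a dense invariant domain, and let the sum of the squares of a basis be essentially self-adjoint. Then so is each generator, and the representation integrates to a unitary one of the simply connected group. In our case the sum $K^2+\hx^2+\hp^2+L^2$ preserves each finite-dimensional space $W^{-1}\cV_n$, by (\ref{XP}). It thus has a complete set of eigenvectors in the domain, and the hypothesis holds.

We have shown that \emph{for Euclidean signature and any $\a,\b<0$, the operators (\ref{main}) and $K$ are essentially self-adjoint on $W^{-1}\cD$ and, together with $J_{jk}$, generate a unitary representation of the universal cover of $SO_0(2,d)$.}

\section{Applications}

We remain in the setting of Sect.~\ref{hil} and restore $\hbar$. The spectrum of $K$ is
\be
K_n=1+\hbar\sqrt{\a\b}\,\Big(n+\frac d2\Big),\qquad n=0,1,2,\dots,
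\ee
with the degeneracies of the isotropic oscillator. For every normalized state in the domain and every fixed $j$, the Robertson inequality then gives
\be\label{unc}
\Delta\hx_j\,\Delta\hp_j\ge\frac\hbar2\langle K\rangle\ge\frac\hbar2\Big(1+\frac d2\,\hbar\sqrt{\a\b}\Big).
\ee
This bound is optimal. In the scaling $\a=\b$, the state with $n=0$ is annihilated by $\hx_j+i\hp_j$, and saturates both inequalities.

For $\a,\b<0$, a leading-order argument, presented as heuristic in \cite{MM} and recalled in \cite{rev}, yields $\Delta\hx\ge\hbar\sqrt{|\b|}/2$ and $\Delta\hp\ge\hbar\sqrt{|\a|}/2$. These bounds do not hold in the exact realization. The closure of $\hx_j$ is self-adjoint, so it has states with spectral support in an arbitrarily short interval. They can be approximated in the graph norm of $\hx_j$ by states of $W^{-1}\cD$, in which all moments of all generators are finite. The same applies to $\hp_j$, and hence
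\be
\inf\Delta\hx_j=\inf\Delta\hp_j=0.
\ee

The discrepancy has a simple origin. The approximate argument in effect replaces $\langle K\rangle$ by $\langle K^2\rangle^{1/2}$. This quantity is larger, and need not bound the product of the uncertainties. In the exact theory the deformation raises the minimum of that product, but imposes no lower bound on either factor.

\section{Final remarks}

We have obtained a closed form for the realization of the quantum Yang model on canonical phase space. It quantizes the known Yang--Poisson solutions and reproduces the perturbative results with which we compared it. Up to the value of the Casimir and a similarity transformation, it is the only power series realization.

For Lorentzian signature, or when one of the parameters is positive, our results are identities between formal series. In those cases $1-\a x^2$ or $1-\b p^2$ is not positive on the whole space, and we have not constructed self-adjoint operators. It would also be interesting to extend the method to the realizations with tensorial degrees of freedom of \cite{MMM}, where $J_\mn$ contains a spin term.

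\begin{thebibliography}{99}
\bibitem{sny} H.S. Snyder, Phys.\ Rev.\ {\bf71}, 38 (1947).
\bibitem{yan} C.N. Yang, Phys.\ Rev.\ {\bf72}, 874 (1947).
\bibitem{bor} M. Born, Rev.\ Mod.\ Phys.\ {\bf21}, 463 (1949).
\bibitem{rev} S. Mignemi, {\it Yang model revisited}, {\tt arXiv:2503.23155}.
\bibitem{poi} S. Meljanac and S. Mignemi, Int.\ J.\ Mod.\ Phys.\ {\bf A38}, 2350182 (2023), {\tt arXiv:2307.09828}.
\bibitem{mel} S. Meljanac and S. Mignemi, Phys.\ Lett.\ {\bf B833}, 137289 (2022); J.\ Math.\ Phys.\ {\bf64}, 023505 (2023).
\bibitem{MMM} T. Martini\'c-Bila\'c, S. Meljanac and S. Mignemi, J.\ Math.\ Phys.\ {\bf64}, 122302 (2023), {\tt arXiv:2305.04013}.
\bibitem{o24} T. Martini\'c Bila\'c, S. Meljanac and S. Mignemi, {\tt arXiv:2606.05049}.
\bibitem{KL} V.G. Kupriyanov and E.L.F. de Lima, {\tt arXiv:2608.21116}.
\bibitem{HS} F.J. Herranz and M. Santander, {\tt arXiv:math-ph/0612059}.
\bibitem{dys} T. Holstein and H. Primakoff, Phys.\ Rev.\ {\bf58}, 1098 (1940); F.J. Dyson, Phys.\ Rev.\ {\bf102}, 1217 (1956).
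\bibitem{red} S. Meljanac and S. Mignemi, Mod.\ Phys.\ Lett.\ {\bf A40}, 2550187 (2025), {\tt arXiv:2503.23146}.
\bibitem{sep} H. Sepp\"anen, {\tt arXiv:0907.0128}; M. Davidson, G. \'Olafsson and G. Zhang, {\tt arXiv:math/0206275}.
\bibitem{DX} C.F. Dunkl and Y. Xu, {\it Orthogonal Polynomials of Several Variables}, Cambridge University Press, 2001.
\bibitem{nel} E. Nelson, Ann.\ Math.\ {\bf70}, 572 (1959), Theorem 5.
\bibitem{MM} S. Meljanac and S. Mignemi, Europhys.\ Lett.\ {\bf150}, 39001 (2025), {\tt arXiv:2411.06443}.
\end{thebibliography}

\end{document}
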